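\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[left=3cm,right=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LG}{\widetilde{LG}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\vac}{\operatorname{vac}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Imag}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
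\newtheorem{lemma}[definition]{Lemma}

\numberwithin{equation}{section}
\setlist{topsep=0em,itemsep=0em}

\title{Fusion of implementers via vacuum expectation values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kristel and Waldorf used Tomita-Takesaki theory to construct a fusion product on the central extension of the loop group of the spin group by implementers on a fermionic Fock space, and identified the result with the transgression of the basic gerbe. In this article, we give an elementary proof of their theorem. We exhibit a quadratic form on the space of spinors that is preserved by every reflection symmetric loop and is definite on the standard Lagrangian, where it is given by a Hilbert matrix. Hence, the implementers of such a loop have non-zero vacuum expectation value. Normalizing this value to be positive produces the fusion product, by an explicit formula and without any von Neumann algebras.
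\end{abstract}

\tableofcontents
\setlength{\parskip}{1.2ex}

\section{Introduction}

Stolz and Teichner \cite{ST} proposed that the spinor bundle on the loop space of a string manifold should be compatible with \emph{fusion}, the operation that joins two loops along a common half and erases that half. Kristel and Waldorf realized this proposal in a series of papers \cite{KW22,KW20}. The first of these treats the structure group. For $G=\Spin(d)$, the loop group $LG$ acts on the odd spinors on the circle, and the unitary operators that implement this action on the Fock space $\F$ form a central extension
\begin{equation*}
\U(1)\to\LG\to LG.
\end{equation*}
Two paths $\beta_1,\beta_2$ in $G$ with the same end points form a loop $\beta_1\cup\beta_2$, and the problem is to lift the operation $(\beta_1\cup\beta_2,\beta_2\cup\beta_3)\mapsto\beta_1\cup\beta_3$ to $\LG$. Let $\Omega\in\F$ be the vacuum vector. The main theorem of Kristel and Waldorf \cite[Section 5.3 and Theorem 6.4]{KW22} consists of the following statements.
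\begin{enumerate}[(a)]
\item Each loop $\beta\cup\beta$ has a unique implementer $\rho(\beta)$ with $\langle\rho(\beta)\Omega,\Omega\rangle>0$, and $\rho$ is a smooth group homomorphism, called the \emph{fusion factorization}.
\item The formula $\mu(U_{12},U_{23})=U_{12}\,\rho(\beta_2)^{-1}\,U_{23}$, for $U_{ij}$ over $\beta_i\cup\beta_j$, defines a multiplicative fusion product, which preserves the natural connection on $\LG$.
\item After a shift of the connection by an explicit 1-form, $\LG$ is canonically isomorphic, as a fusion extension with connection, to the transgression of the basic gerbe over $G$.
\end{enumerate}

The original proof computes the modular conjugation of the Clifford-von Neumann algebra of a half circle and deduces Haag duality. It then reduces the extension over the loops $\beta\cup\beta$ to a double cover, and trivializes that cover by comparing the cones of two standard forms. The positivity in (a) is obtained at the end, from Araki's description of these cones. Later, Ludewig and Waldorf \cite{LW} proved that fusion factorizations on based paths exist uniquely for all central extensions of loop groups of simply connected semisimple groups. Their approach uses the classification of central extensions by Lie algebra cocycles, and the perfectness of Lie algebras of paths. It is independent of the model, and so it does not say which operator on $\F$ the element $\rho(\beta)$ is. For this, as far as we know, modular theory has remained the only route; see also \cite{KLW}.

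In the present paper we take the positivity in (a) as the \emph{definition} of $\rho$. Existence and identification then become a single step, and what has to be shown is that the vacuum expectation value never vanishes. For this purpose we consider the quadratic form
\begin{equation*}
Q(f)=\Imag\int_0^\pi\langle f(-t),f(t)\rangle\,\dd t
\end{equation*}
on spinors. It is visibly preserved by the loops $\beta\cup\beta$. A one-line integral shows that it is positive on the Lagrangian $L$ defining $\F$ and negative on $L^\perp$. Thus, $\beta\cup\beta$ cannot move a non-zero vector of $L$ into $L^\perp$, and this is the standard criterion for non-vanishing. Next, $\langle\rho(\beta)\rho(\beta')\Omega,\Omega\rangle$ is real by symmetry and never zero. By continuity it is positive, which says that $\rho$ is a homomorphism. The compatibility with the connection needs no computation, since left-invariance reduces it to the unit element. Neither modular theory, nor a classification of extensions, nor a covering argument enters the proof of (a) and (b).

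Section \ref{sec:imp} sets up the central extension, and Section \ref{sec:pos} contains the positivity argument. We prove (a) and (b) in Section \ref{sec:fusion}, see Proposition \ref{prop:rho} and Theorem \ref{th:fusion}, and (c) in Section \ref{sec:trans}, see Theorem \ref{th:comparison}. We quote only results that are needed to set up the two objects being compared: the existence of the Lie group of implementers, and Waldorf's description of the transgressed extension. Section \ref{sec:general} is a complement, not needed for (a)--(c), in which we lift fusion for arbitrary restricted orthogonal operators.

Several ingredients are taken from earlier work. The formula for $\mu$, the calculation that reduces its multiplicativity to a commutation property, and the conjugation $C$ of Section \ref{sec:pos} come from \cite{KW22}. Lemmas \ref{lem:transversal}, \ref{lem:cocycle} and \ref{lem:commute} are known, and we include short proofs. The integral in Lemma \ref{lem:positive} is the one behind the Fej\'er-Riesz inequality \cite{FR}, and using a definite form to exclude a kernel is familiar from vanishing lemmas for Riemann-Hilbert problems \cite{Zhou}. Our contribution is the observation that this elementary positivity can replace the modular theory.

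\section{Implementers and their vacuum expectation values}
\label{sec:imp}

In this section we recall the operator-algebraic model of the central extension, in the setting of \cite{KW22}. Inner products are linear in the first argument, and connections take values in $i\R$.

\subsection{The Fock space of odd spinors}

Odd spinors on the circle are $2\pi$-antiperiodic functions. By restriction to one period, we identify the space of square-integrable $\C^d$-valued odd spinors with $V:=L^2([-\pi,\pi],\C^d)$, for the measure $\dd t/2\pi$. It has the orthonormal basis $\xi_ne_j$, where $\xi_n(t):=e^{-i(n+1/2)t}$ for $n\in\Z$, and $e_1,\dots,e_d$ is the standard basis of $\C^d$. Let $\alpha$ be pointwise complex conjugation, let $L$ be the closed span of the $\xi_ne_j$ with $n\geqslant0$, and let $P$ be the orthogonal projection onto $L$. We have $\alpha L=L^\perp$, and write $P^\perp:=1-P$.

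The Fock space $\F=\bigoplus_{k\geqslant0}\F_k$ is the Hilbert completion of the exterior algebra of $L$, and its vacuum is $\Omega:=1\in\F_0$. With $c(v):=v\wedge-$ for $v\in L$, the Clifford generators are
\begin{equation*}
\psi(x):=c(Px)+c(P\alpha x)^*,\qquad x\in V.
\end{equation*}
The map $\psi$ is bounded and linear. The operator $\psi(x)$ raises the degree by one if $x\in L$, and lowers it by one if $x\in L^\perp$. If $(w_j)$ is an orthonormal basis of $L^\perp$, then one checks on monomials that
\begin{equation}
\label{eq:number}
\sum_j\langle\psi(w_j)\eta,\psi(w_j)\eta'\rangle=k\,\langle\eta,\eta'\rangle\qquad\text{for }\eta,\eta'\in\F_k.
\end{equation}

Let $\Orth(V)$ be the group of unitary operators on $V$ that commute with $\alpha$. A unitary operator $U$ on $\F$ \emph{implements} $g\in\Orth(V)$ if $U\psi(x)U^*=\psi(gx)$ for all $x\in V$. By the Shale-Stinespring theorem, an implementer exists if and only if $[g,P]$ is Hilbert-Schmidt, and it is unique up to a factor in $\U(1)$; see \cite[Theorem 3.3.5]{PR}. We write $\vac(U):=\langle U\Omega,\Omega\rangle$ for the vacuum expectation value. Since $\psi(w)\Omega=0$ for $w\in L^\perp$, every implementer $U$ of $g$ satisfies
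\begin{equation}
\label{eq:annihilate}
\psi(gw)\,U\Omega=0\qquad\text{for }w\in L^\perp.
\end{equation}
The following criterion is standard, cf.\ \cite[Chapter 12]{PS}.

\begin{lemma}
\label{lem:transversal}
If $U$ implements $g$ and $gL\cap L^\perp=\{0\}$, then $\vac(U)\neq0$.
\end{lemma}

\begin{proof}
Let $\eta\in\F_k$ be the non-zero component of $U\Omega$ of lowest degree. In degree $k-1$, equation \eqref{eq:annihilate} reads $\psi(P^\perp gw)\eta=0$. The vectors $P^\perp gw$ are dense in $L^\perp$, because a vector of $L^\perp$ orthogonal to all of them lies in $(gL^\perp)^\perp=gL$. Hence $\psi(w')\eta=0$ for all $w'\in L^\perp$, and \eqref{eq:number} forces $k=0$.
\end{proof}

\subsection{The central extension of the loop group}

From now on, $G:=\Spin(d)$ with $d\geqslant3$, and $\mathfrak g:=\mathfrak{so}(d)$ carries the invariant form $b(X,Y):=-\frac12\tr(XY)$. The group $LG:=C^\infty(\R/2\pi\Z,G)$ acts on $V$ by pointwise multiplication, through $\SO(d)$. This is a smooth homomorphism into the Banach-Lie group of implementable operators, see \cite[Section 6.3]{PS}. We let $\LG$ be the group of pairs $(\gamma,U)$ such that $U$ implements $\gamma\in LG$. We abbreviate such a pair by $U$, and write $q(U):=\gamma$.

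Neeb \cite[Theorem 10.2 and its proof]{Neeb} shows that the implementers form a central Lie group extension for which $\Omega$ is a smooth vector. By pullback, $\U(1)\to\LG\to LG$ is a central extension of Fr\'echet-Lie groups, and the map
\begin{equation*}
\Psi:\LG\to\F,\quad U\mapsto U\Omega
\end{equation*}
is smooth. These properties determine the smooth structure, since they make $(q,\vac/|\vac|)$ a local trivialization near $1$.

The 1-form $\nu:=\langle\dd\Psi,\Psi\rangle$ is imaginary and left-invariant, and it restricts to the Maurer-Cartan form of $\U(1)$. Thus, it is a connection on $\LG$. At the unit element it is the differential of $\vac$. In other words, the horizontal generators are those with vanishing vacuum expectation value, so that $\nu$ is the connection called $\nu_\sigma$ in \cite{KW22}.

Every left-invariant connection $\nu$ on a central extension has a \emph{cocycle} $\omega(X,Y):=\nu([\hat X,\hat Y])$, where $\hat X$ is the horizontal lift of $X\in L\mathfrak g$ at $1$. The curvature of $\nu$ is the left-invariant 2-form with value $-\omega$ at $1$. In our case the cocycle is classical, cf.\ \cite[Proposition 6.7.1]{PS}.

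\begin{lemma}
\label{lem:cocycle}
The cocycle of $\nu$ is $\displaystyle\omega(X,Y)=\frac{1}{2\pi i}\int_{-\pi}^{\pi}b(X(t),Y'(t))\,\dd t$.
\end{lemma}

\begin{proof}
Put $\eta_X:=\dd\Psi(\hat X)$. The definition of $\nu$ gives $\omega(X,Y)=-\dd\nu(\hat X,\hat Y)=2i\Imag\langle\eta_X,\eta_Y\rangle$. Differentiating \eqref{eq:annihilate}, we get $\psi(w)\eta_X=-PXw\in\F_1$ for $w\in L^\perp$. By \eqref{eq:number}, and since $\hat X$ is horizontal, it follows that $\eta_X\in\F_2$. Write $X=\sum_kX_ke^{-ikt}$, likewise for $Y$, and put $z_k:=\tr(X_kY_k^*)$, so that $z_{-k}=\bar z_k$. For $k>0$, multiplication by $e^{-ikt}$ moves exactly $k$ of the $\xi_n$ with $n<0$ to non-negative index. Thus, \eqref{eq:number} and Parseval's identity yield, respectively,
\begin{equation*}
2\langle\eta_X,\eta_Y\rangle=\sum_j\langle PXw_j,PYw_j\rangle=\sum_{k>0}kz_k
\quad\text{and}\quad
\frac1{2\pi}\int_{-\pi}^\pi b(X,Y')\,\dd t=\frac i2\sum_{k\in\Z}kz_k=-\Imag\sum_{k>0}kz_k.\qedhere
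\end{equation*}
\end{proof}

\section{Reflection and positivity}
\label{sec:pos}

This section contains the core of the proof. We decompose $V=V_+\oplus V_-$ into the spinors supported in $[0,\pi]$ and in $[-\pi,0]$, and we consider the reflection $(\tau f)(t):=f(-t)$. We call $g\in\Orth(V)$ \emph{doubled} if it preserves $V_+$ and $V_-$ and commutes with $\tau$. The doubled operators form a group. For $f=f_++f_-\in V$ we set
\begin{equation*}
Q(f):=\Imag\int_0^\pi\langle f(-t),f(t)\rangle\,\dd t=2\pi\Imag\langle\tau f_-,f_+\rangle.
\end{equation*}
The second expression shows that $Q$ is continuous, and that $Q(gf)=Q(f)$ if $g$ is doubled.

\begin{lemma}
\label{lem:positive}
The form $Q$ is positive on $L\setminus\{0\}$ and negative on $L^\perp\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $f=\sum_{n\geqslant0}\xi_na_n\in L$ with $a_n\in\C^d$, and put $p(x):=\sum_na_nx^n$ for $-1<x<1$. We have
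\begin{equation*}
\int_0^\pi\xi_n(-t)\,\overline{\xi_m(t)}\,\dd t=\int_0^\pi e^{i(n+m+1)t}\,\dd t=i\int_{-1}^1x^{n+m}\,\dd x.
\end{equation*}
Hence $Q(f)=\int_{-1}^1|p(x)|^2\,\dd x$ if the sum is finite. In general, Fatou's lemma applied to the partial sums gives $Q(f)\geqslant\int_{-1}^1|p(x)|^2\,\dd x$, which is positive unless all $a_n$ vanish. The second claim follows from $Q(\alpha f)=-Q(f)$.
\end{proof}

\begin{proposition}
\label{prop:key}
Every implementable doubled operator $g$ has a unique implementer $U_g$ with $\vac(U_g)>0$. If $h$ is a second such operator, then $\vac(U_gU_h)$ is real and non-zero.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:positive} and invariance, $Q$ is positive definite on $gL$ and negative definite on $L^\perp$. So $gL\cap L^\perp=\{0\}$, and Lemma \ref{lem:transversal} shows that $\vac(U)\neq0$ for all implementers $U$ of $g$. This proves the first claim. Applied to $gh$, it also shows that $\vac(U_gU_h)\neq0$.

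The anti-unitary involution $\alpha\tau$ fixes each $\xi_ne_j$. Thus, it preserves $L$ and induces an anti-unitary involution $C$ of $\F$, with $C\Omega=\Omega$ and $C\psi(x)C=\psi(\alpha\tau x)$. In particular, $\vac(CUC)=\overline{\vac(U)}$ for all $U$. Since $g$ commutes with $\alpha\tau$, the operator $CU_gC$ implements $g$, and so $CU_gC=U_g$ by uniqueness. The same holds for $U_h$. Therefore $U_gU_h$ commutes with $C$, and $\vac(U_gU_h)$ is real.
\end{proof}

\section{Fusion on the central extension}
\label{sec:fusion}

In this section we first recall the notion of a fusion product, following \cite{Wal17,KW22}, and then construct one from Proposition \ref{prop:key}.

\subsection{Paths and fusion products}

Let $PG$ be the group of smooth paths $[0,\pi]\to G$ that are constant near both end points. Let $PG^{[k]}$ be the group of $k$-tuples of such paths with a common initial point and a common end point. For $(\beta_1,\beta_2)\in PG^{[2]}$, the loop $\beta_1\cup\beta_2$ is given by $\beta_1(t)$ on $[0,\pi]$ and by $\beta_2(-t)$ on $[-\pi,0]$. Smoothness is meant diffeologically: a family of paths, parameterized by an open set $W\subset\R^n$, is smooth if it is a smooth map $W\times[0,\pi]\to G$, and a map is smooth if it preserves smooth families. In this sense, $\cup:PG^{[2]}\to LG$ is a smooth homomorphism.

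Let $P_0G\subset PG$ be the subgroup of paths that start and end at $1$. Since $G$ is connected and simply connected, smoothing of homotopies shows that every element of $PG$ or $P_0G$ is joined to $1$ by a smooth curve in that group. The same then holds for $PG^{[3]}\cong PG\times P_0G\times P_0G$.

For a central extension $\mathcal L$ of $LG$ by $\U(1)$, we denote by $\mathcal L^{\mathrm{fus}}\subset\mathcal L\times\mathcal L$ the subgroup of pairs $(U_{12},U_{23})$ lying over $(\beta_1\cup\beta_2,\beta_2\cup\beta_3)$ for some $(\beta_1,\beta_2,\beta_3)\in PG^{[3]}$. This triple is determined by the pair.

\begin{definition}
A \emph{fusion product} on $\mathcal L$ is a smooth map $\mu:\mathcal L^{\mathrm{fus}}\to\mathcal L$ that is $\U(1)$-equivariant in each argument, sends $(U_{12},U_{23})$ into the fibre over $\beta_1\cup\beta_3$, and is associative:
\begin{equation*}
\mu(\mu(U_{12},U_{23}),U_{34})=\mu(U_{12},\mu(U_{23},U_{34})).
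\end{equation*}
It is \emph{multiplicative} if it is a group homomorphism. It \emph{preserves} a connection $\nu$ if the equation $\mu^*\nu=\pr_1^*\nu+\pr_2^*\nu$ holds along all smooth curves in $\mathcal L^{\mathrm{fus}}$.
\end{definition}

\subsection{Construction of the fusion product}

For $\beta\in PG$, the loop $\beta\cup\beta$ acts on $V$ by a doubled operator. By Proposition \ref{prop:key}, there is a unique element $\rho(\beta)\in\LG$ over $\beta\cup\beta$ with
\begin{equation*}
\vac(\rho(\beta))>0.
\end{equation*}
This condition also characterizes the map of Kristel and Waldorf \cite[Lemma 5.16]{KW22}, so we are constructing the same map.

\begin{proposition}
\label{prop:rho}
The map $\rho:PG\to\LG$ is a smooth group homomorphism.
\end{proposition}

\begin{proof}
If $s$ is a smooth local section of $q$, then $s\cdot|\vac(s)|/\vac(s)$ is smooth on the open set where $\vac(s)\neq0$. Locally, $\rho$ is the composite of such a map with $\beta\mapsto\beta\cup\beta$; hence it is smooth. By Proposition \ref{prop:key}, the smooth function $(\beta,\beta')\mapsto\vac(\rho(\beta)\rho(\beta'))$ takes values in $\R\setminus\{0\}$. It equals $1$ at $(1,1)$, and $PG$ is connected, so it is positive. Thus, $\rho(\beta)\rho(\beta')$ has the property that defines $\rho(\beta\beta')$.
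\end{proof}

The next lemma is the admissibility of \cite{KW22}. It is a case of disjoint commutativity, which is known in much greater generality \cite{Wal17,LW}.

\begin{lemma}
\label{lem:commute}
For $\beta,\beta'\in P_0G$, the elements of $\LG$ over $\beta\cup1$ commute with those over $1\cup\beta'$.
\end{lemma}

\begin{proof}
Subdividing a smooth curve from $1$ to $\beta$, we write $\beta$ as a product of elements of $P_0G$ that are uniformly close to $1$, and hence have a pointwise logarithm. We do the same for $\beta'$. It then suffices to treat $\beta\cup1=e^X$ and $1\cup\beta'=e^Y$, where $X,Y\in L\mathfrak g$ have disjoint supports. The pullback of $\LG$ along the homomorphism $\R^2\to LG$, $(r,s)\mapsto e^{rX}e^{sY}$, is a connected three-dimensional Lie group. It is abelian, because $\omega(X,Y)=0$ by Lemma \ref{lem:cocycle}.
\end{proof}

\begin{theorem}
\label{th:fusion}
The formula $\mu(U_{12},U_{23}):=U_{12}\,\rho(\beta_2)^{-1}\,U_{23}$ defines a multiplicative fusion product on $\LG$ that preserves the connection $\nu$.
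\end{theorem}

\begin{proof}
The map $\mu$ is smooth and equivariant, and its value lies over $\beta_1\cup\beta_3$. Both sides of the associativity condition are equal to $U_{12}\rho(\beta_2)^{-1}U_{23}\rho(\beta_3)^{-1}U_{34}$.

Let $(U'_{12},U'_{23})$ be a second pair, with triple $(\beta_1',\beta_2',\beta_3')$. The element $\rho(\beta_2)^{-1}U_{23}$ lies over $1\cup(\beta_2^{-1}\beta_3)$, and $U_{12}'\rho(\beta_2')^{-1}$ lies over $(\beta_1'\beta_2'^{-1})\cup1$. By Lemma \ref{lem:commute} they commute, and with Proposition \ref{prop:rho} we obtain multiplicativity:
\begin{equation*}
\mu(U_{12},U_{23})\,\mu(U_{12}',U_{23}')=U_{12}U_{12}'\,\rho(\beta_2')^{-1}\rho(\beta_2)^{-1}\,U_{23}U_{23}'=\mu(U_{12}U_{12}',U_{23}U_{23}').
\end{equation*}

Now $\mu$, $\pr_1$ and $\pr_2$ are homomorphisms, and $\nu$ is left-invariant. Thus, it suffices to evaluate $\mu^*\nu-\pr_1^*\nu-\pr_2^*\nu$ at $s=0$ on a smooth curve $(U_{12}(s),U_{23}(s))$ that starts at the unit element. By the product rule, the value is
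\begin{equation*}
-\nu\Bigl(\frac{\dd}{\dd s}\Big|_0\rho(\beta_2(s))\Bigr)=-\frac{\dd}{\dd s}\Big|_0\vac\bigl(\rho(\beta_2(s))\bigr).
\end{equation*}
The left side is imaginary and the right side is real, so both vanish.
\end{proof}

\subsection{Fusion of restricted orthogonal operators}
\label{sec:general}

Proposition \ref{prop:key} does not refer to loops, and so the formula for $\mu$ extends further. Let $g,g'\in\Orth(V)$ be implementable and preserve $V_\pm$. Let $h$ be the doubled operator that agrees with $g$ on $V_-$, and suppose that $h$ agrees with $g'$ on $V_+$. The \emph{fusion} of $g$ and $g'$ is $gh^{-1}g'$; it acts as $g$ on $V_+$ and as $g'$ on $V_-$.

\begin{proposition}
The operator $h$ is implementable. Consequently, $(U,U')\mapsto UU_h^{-1}U'$ is an associative, $\U(1)$-bilinear lift of fusion to all implementers $U,U'$ of such operators $g,g'$.
\end{proposition}

\begin{proof}
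Let $\epsilon$ act as $\pm1$ on $V_\pm$. The self-adjoint involution $K:=i\tau\epsilon$ commutes with $h$ and satisfies $Q(f)=\pi\langle Kf,f\rangle$. Write $P-P^\perp=A+B$, where $A$ commutes and $B$ anticommutes with $\epsilon$. Both are self-adjoint and anticommute with $\tau$, so $K$ anticommutes with $A$ and commutes with $B$. Hence
\begin{equation*}
KB=\tfrac12\bigl(K(P-P^\perp)+(P-P^\perp)K\bigr)=PKP-P^\perp KP^\perp\geqslant0
\end{equation*}
by Lemma \ref{lem:positive}. This shows that $KB=|B|$, and so $P-P^\perp=A+K|B|$.

Since $g$ commutes with $\epsilon$ and $[g,P]$ is Hilbert-Schmidt, so are $[g,A]$ and $[g,B]$. The Araki-Yamagami inequality $\|\,|S|-|T|\,\|_2\leqslant\sqrt2\,\|S-T\|_2$ for bounded operators \cite{AY}, applied to $gBg^*$ and $B$, shows that $[g,|B|]$ is Hilbert-Schmidt, too. For $T=A$ and for $T=|B|$, the operator $[h,T]$ agrees with $[g,T]$ on $V_-$ and commutes with $\tau$ up to sign. It is therefore Hilbert-Schmidt, and hence so is $[h,P]$. Associativity follows as in Theorem \ref{th:fusion}.
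\end{proof}

\section{Comparison with transgression}
\label{sec:trans}

In this section we identify $\LG$ with the model used in string geometry. For $d\geqslant5$, let $\mathcal G$ be the basic gerbe over $G$, with its multiplicative structure and connection. Its curvature is determined by the basic inner product, which is $b$. For $d=3,4$, let $\mathcal G$ be the restriction of the basic gerbe over $\Spin(5)$. We consider the 1-form $\zeta$ on $LG$ defined by
\begin{equation*}
\zeta_\gamma(\gamma X):=\frac1{4\pi i}\int_{-\pi}^{\pi}b\bigl(\gamma(t)^{-1}\gamma'(t),X(t)\bigr)\,\dd t,\qquad X\in L\mathfrak g.
\end{equation*}
We need two results of Waldorf about the transgression $\mathscr T$ of $\mathcal G$, which we state in the normalization of \cite[Section 6.1]{KW22}. Neither involves the Fock space.
\begin{enumerate}[(T1)]
\item $\mathscr T$ is a \emph{fusion extension with connection} \cite[Section 5.2]{Wal17}. This means that it is a Fr\'echet central extension of $LG$ with a multiplicative fusion product $\lambda$, a connection $\nu_{\mathscr T}$ that is preserved by $\lambda$ and is superficial and symmetrizing, and a multiplicative, contractible path splitting $\kappa$.
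\item The connection $\nu_{\mathscr T}+q^*\zeta$ is left-invariant, and its cocycle is given by the formula of Lemma \ref{lem:cocycle} \cite[Lemmas 2.2.2 and 2.2.3]{Wal15}.
\end{enumerate}
We will not need the definitions of the terms superficial, symmetrizing and path splitting. It is enough to know that these notions are transported by every isomorphism of central extensions that preserves connections and fusion products.

\begin{theorem}
\label{th:comparison}
Let $\tilde\nu:=\nu-q^*\zeta$. There is a unique isomorphism $\varphi:\LG\to\mathscr T$ of central extensions with $\varphi^*\nu_{\mathscr T}=\tilde\nu$, and it takes $\mu$ to $\lambda$. Hence, $(\LG,\mu,\tilde\nu,\kappa)$ is a fusion extension with connection, and as such it is canonically isomorphic to $\mathscr T$.
\end{theorem}

\begin{proof}
We use repeatedly that two connection-preserving maps of $\U(1)$-bundles, covering the same map on a connected base, are equal if they agree at one point.

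By Lemma \ref{lem:cocycle} and (T2), the left-invariant connections $\nu$ and $\nu_{\mathscr T}+q^*\zeta$ have the same curvature. The group $LG$ is connected and simply connected, since $\pi_0G$, $\pi_1G$ and $\pi_2G$ are trivial. Thus, there is a unique isomorphism $\varphi$ of principal bundles that preserves these connections and satisfies $\varphi(1)=1$. Preserving these connections is equivalent to $\varphi^*\nu_{\mathscr T}=\tilde\nu$. For fixed $U$, the maps $U'\mapsto\varphi(UU')$ and $U'\mapsto\varphi(U)\varphi(U')$ preserve the left-invariant connections and agree at $U'=1$. So they are equal, and $\varphi$ is a homomorphism.

The pullback of $\zeta$ along $\cup:PG^{[2]}\to LG$ is $\pr_1^*\zeta_0-\pr_2^*\zeta_0$, where $\zeta_0$ is the 1-form on $PG$ given by the same integral over $[0,\pi]$. Hence the contributions of $\beta_2$ cancel under fusion, and Theorem \ref{th:fusion} implies that $\mu$ preserves $\tilde\nu$ as well. Now $\varphi\circ\mu$ and $\lambda\circ(\varphi\times\varphi)$ are connection-preserving bundle maps over the connected space $PG^{[3]}$. Both are homomorphisms, so they agree at $(1,1)$, and therefore everywhere. The last claim follows from (T1), by transport along $\varphi$.
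\end{proof}

\begin{remark}
The case $d=4$ is excluded in \cite{KW22}. For $d=3$, a coroot $H$ has $b(H,H)=4$, so $b$ is twice the basic inner product and $\mathcal G$ is the square of the basic gerbe. In this dimension, statement (c) of the introduction has to be read with this gerbe.
\end{remark}

\end{document}
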